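\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fq}{\mathfrak{q}}
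\newcommand{\bz}{\mathbf{z}}

\title{Functoriality of Coulomb Branches by Localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gannon and Webster that, for a gluable map $H\to G$ of reductive groups, the Coulomb branch of $H$ is a balanced product formed from the Coulomb branch of $G$. The theorem says that a sequence of free modules is exact. In codimension one, equivariant localization identifies this sequence with the split sequence attached to the zero representation. The argument needs less than gluability.

We then reprove their theorem that the affine closure of $T^*(G/U_P)$ is a Coulomb branch for $G=\GL_n$ and $\SL_n$. A computation with cyclic vectors takes the place of the derived Satake equivalence.
\end{abstract}

\maketitle

\section{Introduction}

Braverman, Finkelberg and Nakajima \cite{BFN} attach an affine variety $\M(G,\N)$, the Coulomb branch, to a connected complex reductive group $G$ and a representation $\N$. The two main theorems of Gannon and Webster \cite{GW} are:
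\begin{enumerate}
\item a formula for $\M(H,\N)$ in terms of $\M(G,\N)$, for a \emph{gluable} map $H\to G$, and
\item the realization of the partial implosions of $\GL_n$ and $\SL_n$ as Coulomb branches.
\end{enumerate}
We give simpler proofs of both (Theorems \ref{thm:main} and \ref{thm:implosion}). No result of \cite{GW} is used.

\subsection{Functoriality of Coulomb branches}
The variety $\M(G):=\M(G,0)$ is a commutative group scheme over $\fc_G:=\mathfrak g/\!\!/G$, and it acts on $\M(G,\N)$. A map $\varsigma\colon H\to G$ of connected reductive groups induces a homomorphism $\M(G)\times_{\fc_G}\fc_H\to\M(H)$. The \emph{balanced product} $\M(H)\times_{\fc_G}^{\M(G)}\M(G,\N)$ is the coequalizer, in affine schemes, of the two action maps
\[
\M(H)\times_{\fc_G}\M(G)\times_{\fc_G}\M(G,\N)\rightrightarrows\M(H)\times_{\fc_G}\M(G,\N).
\]

Fix maximal tori $S\subseteq H$ and $T\subseteq G$ with $\varsigma(S)\subseteq T$. In \cite[Definition 2.6]{GW}, $\varsigma$ is called \emph{gluable} if no two weights $\xi_1,\xi_2$ of $\N$ with $\xi_1|_S\in\mathbb Q\,\xi_2|_S$ take values of strictly opposite signs on a cocharacter of $T$. We use only the following consequence.

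\begin{Definition}
The map $\varsigma$ is \emph{transverse} for $\N$ if $\alpha|_S$ and $\xi|_S$ are linearly independent whenever $\alpha$ is a root of $G$ and $\xi$ is a weight of $\N$ with $\langle\xi,\alpha^\vee\rangle\neq0$.
\end{Definition}

A gluable map is transverse. Indeed, if $\alpha$ and $\xi$ violate transversality, then the weights $\xi$ and $s_\alpha\xi$ have dependent restrictions to $S$ and opposite signs on $\alpha^\vee$. So the next theorem contains \cite[Theorem 1.1]{GW}.

\begin{Theorem}\label{thm:main}
Let $\varsigma$ be transverse for $\N$. Then there is a canonical $\M(H)$-equivariant isomorphism over $\fc_H$
\begin{equation}\label{eq:main}
\M(H)\times_{\fc_G}^{\M(G)}\M(G,\N)\xrightarrow{\ \sim\ }\M(H,\N).
\end{equation}
The same holds for flavor deformations, as set up in \S\ref{sec:facts}.
\end{Theorem}

The last sentence covers \cite[Theorem 2.13]{GW}. We do not treat the $K$-theoretic variant mentioned in \cite[Remark 1.2]{GW}.

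The idea is as follows. The spaces whose homology defines the two Coulomb branches satisfy $\cR_H=\Gr_H\times_{\Gr_G}\cR_G$, and the theorem says that homology takes this fiber product to an equalizer. For $\N=0$ the equalizer is split. In general the modules involved are free, so only primes of height at most one matter. At such a prime, the localization theorem replaces $\cR_G$ by a union of trivial vector bundles, which returns us to the case $\N=0$.

The proof in \cite{GW} instead refines Teleman's presentation \cite{Tel1} of a Coulomb branch as a pushout. It shows by an analysis of Euler classes on Schubert strata that this presentation survives base change, and it builds the action and the morphism by gluing. None of these steps occurs in our proof of Theorem \ref{thm:main}. Reduction to codimension one is a standard device, which we take from \cite{BFM} and \cite[\S5]{BFN}. For pure complexes on $\Gr_G$, a related description of restriction to $\Gr_H$ was obtained with weight arguments by Ginzburg \cite{Gin}.

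One more paragraph of argument treats all homomorphisms, at the price of a mass parameter.

\begin{Theorem}\label{thm:mass}
For any $\varsigma$ and $\N$, the map \eqref{eq:main} is an isomorphism for the Coulomb branches deformed by the flavor group $\Gm$ that scales $\N$.
\end{Theorem}

\begin{Remark}
Webster \cite{Web} has given an extension of the results of \cite{GW} to arbitrary homomorphisms. It rests on a new construction of Coulomb branches by blowing up toric compactifications, together with a comparison of that construction with \cite{BFN}. We have not compared his precise statement with Theorem \ref{thm:mass}, and we claim no priority for the latter. With the balanced product defined as above, the undeformed map \eqref{eq:main} is not always an isomorphism; see Example \ref{ex:counter}.
\end{Remark}

\subsection{Dismemberments of quivers}
A quiver $Q$ with dimension vector $(n_i)$ determines the group $\GL_Q=\prod_i\GL_{n_i}$ and the representation $\N_Q=\bigoplus_{i\to j}\Hom(\C^{n_i},\C^{n_j})$. A \emph{dismemberment} $\check Q$ of $Q$ is obtained by splitting vertices into several copies of the same dimension and distributing the incident edges among them. It comes with a diagonal map $\GL_Q\to\GL_{\check Q}$.

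\begin{Corollary}\label{cor:dismember}
If $Q$ has no loops, then \eqref{eq:main} holds for $\GL_Q\to\GL_{\check Q}$ and $\N_{\check Q}$, for every dismemberment $\check Q$.
\end{Corollary}

This is \cite[Corollary 1.5]{GW} without its condition on parallel edges.

\subsection{The affine closure of $T^*(G/U_P)$}
Fix an ordered partition $n=m_1+\dots+m_l$. Let $P\subseteq\GL_n$ be the corresponding block upper triangular subgroup, $U_P$ its unipotent radical, and $L=\prod_i\GL_{m_i}$. Let $A_m$ be the chain $m\to m-1\to\dots\to1$, where the labels are dimensions, and call its first vertex the \emph{head}. The quiver $Q_{\vec m}$ is obtained from $A_{n-1}\sqcup A_{m_1}\sqcup\dots\sqcup A_{m_l}$ by adding an arrow from the head of each $A_{m_i}$ to the head of $A_{n-1}$. Other orientations give isomorphic Coulomb branches \cite[\S6(viii)]{BFN}. The scalars $\Gm\subseteq\GL_{Q_{\vec m}}$ act trivially on $\N_{Q_{\vec m}}$. We write $\overline Y=\operatorname{Spec}\C[Y]$.

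\begin{Theorem}[{\cite[Theorems 1.7 and 3.3]{GW}}]\label{thm:implosion}
We have
\[
\M(\GL_{Q_{\vec m}},\N_{Q_{\vec m}})\cong\overline{T^*(\GL_n/U_P)},\qquad
\M(\GL_{Q_{\vec m}}/\Gm,\N_{Q_{\vec m}})\cong\overline{T^*(\SL_n/U_P)}.
\]
\end{Theorem}

This was conjectured in \cite{BDGHZ}, and the Borel case is due to Gannon and Williams \cite{GWi}; see \cite{Mac,Gin} for related sheaf-theoretic results. As in \cite{GW}, we cut $Q_{\vec m}$ into chains. There, the Coulomb branch of a chain and its group action are found from the description of the regular sheaf in \cite[Theorem 2.11]{BFNring} and the derived Satake equivalence, and the resulting quotient is identified by the main theorem of \cite{Gan}. We prove both steps directly with matrices.

\section{Proof of functoriality}

\subsection{Notation and standard facts}\label{sec:facts}
Flavor symmetry costs nothing, so we include it. Let $G$ be normal in a connected reductive group $\tilde G$ with torus quotient, and let $\N$ be a representation of $\tilde G$. Let $H\subseteq\tilde H$ be a second such pair, and let $\varsigma\colon\tilde H\to\tilde G$ send $H$ to $G$. Now $S$ denotes a maximal torus of $\tilde H$, and roots and weights refer to a maximal torus $\tilde T\supseteq\varsigma(S)$ of $\tilde G$, with $T=\tilde T\cap G$. Gluability and transversality are defined as before, and the first implies the second for the same reason. The undeformed case is $\tilde G=G$, $\tilde H=H$.

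Put $\cO=\C[[z]]$, $\cK=\C((z))$, $\Gr_G=G_\cK/G_\cO$, and
\[
\cT_G=\{([g],s)\in\Gr_G\times\N_\cK: s\in g\N_\cO\},\qquad \cR_G=\cT_G\cap(\Gr_G\times\N_\cO).
\]
Homology is equivariant Borel--Moore homology with complex coefficients. It is computed over finite-dimensional closed pieces of $\Gr_G$, after dividing the fibers by $z^d\N_\cO$ for $d\gg0$, and then passing to the direct limit. The Coulomb branch is the spectrum of the convolution algebra $A(G,\N)=H^{\tilde G}_*(\cR_G)$ over $R_G=H^*_{\tilde G}(\mathrm{pt})$, and $\fc_G$ means $\operatorname{Spec}R_G$. The coproduct of $A(G)=A(G,0)$ is induced by the diagonal of $\Gr_G$. The Hopf algebra map $A(H)\to R_H\otimes_{R_G}A(G)$ is induced by $\varsigma\colon\Gr_H\to\Gr_G$.

Write $h(Y)=H^S_*(Y)$ and $R=H^*_S(\mathrm{pt})$, and regard characters of $S$ as linear elements of $R$. We use three standard facts.

\begin{itemize}
\item[(F1)] \emph{Freeness.} The Schubert cells pave $\Gr_G$ by affine spaces, over which $\cR_G$ is a vector bundle. Hence the homology of these spaces and of their products is free over the coefficient ring, satisfies the K\"unneth formula, and changes by extension of scalars when the acting group is changed \cite[Lemmas 2.2 and 5.3]{BFN}.

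\item[(F2)] \emph{Forgetting the representation.} Pushforward along $\cR_G\subseteq\cT_G$, followed by the Thom isomorphism, is an injective ring map $\bz^*\colon A(G,\N)\to A(G)$ \cite[Lemmas 5.11 and 5.13]{BFN}.

\item[(F3)] \emph{Localization} \cite[\S6]{GKM}. For a prime $\fq\subset R$, let $D\subseteq S$ be the subtorus on which a character is trivial exactly when it lies in $\fq$. If $Y'$ is a closed $S$-stable subvariety of an $S$-variety $Y$ and contains $Y^D$, then $h(Y')_\fq\to h(Y)_\fq$ is an isomorphism. Moreover $\Gr_G^D=\Gr_Z$, where $Z$ is the centralizer of $\varsigma(D)$ in $G$ \cite[Lemma 5.1]{BFN}.
\end{itemize}
Taking $D$-fixed points commutes with dividing by $z^d\N_\cO$, so (F3) applies to the infinite-dimensional spaces below.

\subsection{Construction of the morphism}
By definition $\cR_H=\Gr_H\times_{\Gr_G}\cR_G$. Pushforward along the closed embedding $i\colon\cR_H\to\Gr_H\times\cR_G$ gives an $R_H$-linear map
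\[
\Phi\colon A(H,\N)\to A(H)\otimes_{R_G}A(G,\N).
\]
For $\N=0$ this is the ring map $\Phi_0$ describing the action of $\M(G)$ on $\M(H)$.

\begin{Lemma}\label{lem:ring}
For every $\varsigma$, the map $\Phi$ is a ring homomorphism and $(1\otimes\bz^*)\Phi=\Phi_0\bz^*$.
\end{Lemma}

\begin{proof}
The identity holds because the bundle $\cT_H$ is the pullback of $\cT_G$. By (F2), it shows that $\Phi$ is a ring map whenever $1\otimes\bz^*$ is injective.

Enlarge $\tilde G$ and $\tilde H$ by a factor $\Gm$ scaling $\N$. Then $\Gr_H\times\cR_G$ and $\Gr_H\times\cT_G$ have the same $S$-fixed points, so $1\otimes\bz^*$ is injective by (F1) and by (F3) with $\fq=0$. Setting the new equivariant parameter to zero recovers the original algebras and the original $\Phi$.
\end{proof}

For $\varsigma=\mathrm{id}$, the lemma gives a ring map $\delta\colon A(G,\N)\to A(G)\otimes_{R_G}A(G,\N)$, which is the restriction of the coproduct of $A(G)$ along $\bz^*$. This is Teleman's action of $\M(G)$ on $\M(G,\N)$ \cite{Tel2}, in the topological form noted in \cite[Appendix A]{GW}.

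The map $\Phi$ is $\M(H)$-equivariant, because both composites to be compared are pushforward along the evident map $\cR_H\to\Gr_H\times\Gr_H\times\cR_G$. So Theorems \ref{thm:main} and \ref{thm:mass} amount to saying that $\Phi$ is an isomorphism onto the equalizer of $\Phi_0\otimes1$ and $1\otimes\delta$.

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Consider closed $S$-stable subsets $Y\subseteq\Gr_G\times\N_\cO$ which, over each finite-dimensional piece of $\Gr_G$, are stable under translation by some $z^d\N_\cO$. Each gives a complex
\[
\Sigma(Y):\qquad 0\to h(\Gr_H\times_{\Gr_G}Y)\xrightarrow{\ i_*\ }h(\Gr_H\times Y)\xrightarrow{\ a_*-b_*\ }h(\Gr_H\times\Gr_G\times Y).
\]
Here $a(x,y)=(x,\varsigma(x),y)$ and $b(x,y)=(x,\bar y,y)$, where $\bar y$ is the image of $y$ in $\Gr_G$. Since $R$ is faithfully flat over $R_H$, by (F1) we must show that $\Sigma(\cR_G)$ is exact.

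\emph{Step 1: the zero representation.} The complex $\Sigma(\Gr_G\times\N_\cO)$ is exact. Indeed, remove the factor $\N_\cO$ by the Thom isomorphism, and let $\pi$ denote the ind-proper maps that forget the last factor $\Gr_G$. Then $\pi_*i_*=1$ and $\pi_*(a_*-b_*)=i_*\pi_*-1$.

\emph{Step 2: reduction to codimension one.} It suffices to show that $\Sigma(\cR_G)_\fq$ is exact for every prime $\fq$ of height at most one. For then $i_*$ is injective, and any element of $\ker(a_*-b_*)$ has a unique preimage over the fraction field of $R$. This preimage lies in $\bigcap_\fq h(\cR_H)_\fq$, which equals $h(\cR_H)$ by freeness.

\emph{Step 3: localization.} Fix such a prime $\fq$, and let $D$ and $Z$ be as in (F3). Up to isomorphism, $\Sigma(Y)_\fq$ depends only on $Y^D$: if $Y_1^D=Y_2^D$, apply (F3) termwise to $Y_1\supseteq Y_1\cap Y_2\subseteq Y_2$.

The restrictions to $S$ of the roots of $Z$ and of the weights of $\N^D$ all lie in $\fq$, so they span at most a line. By transversality, every coroot of $Z$ is orthogonal to every weight of $\N^D$. Hence $Z$ acts on $\N^D$ through the torus $Z/[Z,Z]$, whose affine Grassmannian is discrete. For $g\in Z_\cK$, the lattice $g\N^D_\cO$ therefore depends only on the component $C$ of $\Gr_Z$ containing $[g]$.

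Let $\N'$ be the $D$-stable complement of $\N^D$, and put $E_C=(\N^D_\cO\cap g\N^D_\cO)\oplus\N'_\cO$. Then $\cR_G$ and $\bigsqcup_C C\times E_C$ have the same $D$-fixed points, and so do $\Gr_G\times\N_\cO$ and $\bigsqcup_C C\times\N_\cO$. Thus
\[
\Sigma(\cR_G)_\fq\cong\bigoplus_C\Sigma(C\times E_C)_\fq\cong\bigoplus_C\Sigma(C\times\N_\cO)_\fq\cong\Sigma(\Gr_G\times\N_\cO)_\fq,
\]
where the middle step is the Thom isomorphism for trivial bundles. The last complex is exact by Step 1. \qed

\subsection{Arbitrary homomorphisms}
This subsection is not used in the rest of the paper.

\begin{proof}[Proof of Theorem \ref{thm:mass}]
Here $\tilde G=G\times\Gm$, $\tilde H=H\times\Gm$ and $S=T_H\times\Gm$. Let $\fq$ have height at most one. If $\fq$ contains the restriction of no weight, then $\N^D=0$ and Step 3 applies unchanged. This includes $\fq=0$, so $i_*$ is injective and $\ker(a_*-b_*)/\operatorname{im}i_*$ is torsion. For the remaining $\fq$, it is therefore enough to show that $(\operatorname{coker}i_*)_\fq$ is free.

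In that case $D$ is the kernel of a weight, so it projects onto $T_H$. Thus $\Gr_H^D$ consists of the points $z^\lambda$, for $\lambda$ a cocharacter of $T_H$, and $\varsigma(T_H)$ is central in $Z$. Let $Y=\cR_G|_{\Gr_Z}$, with fiber $Y_\lambda$ over $\varsigma(z^\lambda)$. By (F3), $(i_*)_\fq$ is the direct sum of the maps $h(Y_\lambda)_\fq\to h(Y)_\fq$. The central point $\varsigma(z^\lambda)$ is a closed Schubert cell of $\Gr_Z$, so each cokernel is free on the other cells.
\end{proof}

\begin{Example}\label{ex:counter}
Take $H=1$, $G=\SL_2$ and $\N=\C^2$, with no flavor. Then $\M(H,\N)$ is a point, and the functions on the balanced product are the invariants of the $H_*(\Gr_G)$-comodule $H_*(\cR_G)$. For $k\geq1$, the orbit of $z^{k\alpha^\vee}$ consists of cells of dimensions $2k-1$ and $2k$, and over it the fibers of $\cR_G$ have codimension $k$ in $\N_\cO$. So $H_*(\cR_G)$ has a basis consisting of the unit, in degree $0$, and classes in degrees $2k-2$ and $2k$ for each $k\geq1$.

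The lowest degree part is thus two-dimensional. It is invariant, because the coaction preserves degree and $\Gr_G$ is connected. Hence \eqref{eq:main} fails, and the hypothesis cannot simply be deleted, as was suggested in \cite[Remark 1.3]{GW}.
\end{Example}

\section{Consequences for quiver gauge theories}

From now on there is no flavor symmetry.

\subsection{Proof of Corollary \ref{cor:dismember}}\label{sec:dismember}
A root of $\GL_{\check Q}$ restricts to the difference of two distinct coordinates at one vertex of $Q$. A weight restricts to the difference of coordinates at two different vertices. These are linearly independent, so Theorem \ref{thm:main} applies. \qed

\subsection{The Coulomb branch of a chain}
In this subsection $S=T$, and for an $R_G$-module $B$ we write $B_\fq=R_\fq\otimes_{R_G}B$. Let $t^\lambda\in R\otimes_{R_G}A(G)$ be the class of the point $z^\lambda$. These classes are group-like and satisfy $t^\lambda t^\mu=t^{\lambda+\mu}$. Regard $A(G,\N)$ as a subring of $A(G)$ through $\bz^*$. Then (F3) gives
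\begin{align}
&A(G,\N)_\fq=A(G)_\fq&&\text{if $\fq$ contains no weight,}\label{eq:noweight}\\
&A(G,\N)_\fq=\bigoplus_\lambda R_\fq\prod_\xi\xi^{\max(0,-\langle\xi,\lambda\rangle)}\,t^\lambda&&\text{if $\fq$ contains no root.}\label{eq:noroot}
\end{align}
The product runs over the weights of $\N$, and is the Euler class of $z^\lambda\N_\cO/(\N_\cO\cap z^\lambda\N_\cO)$. Taking $\fq=0$ shows that $A(G,\N)$ is a domain.

Identify $\fc_k:=\fc_{\GL_k}$ with the monic polynomials $p=\prod_{a=1}^k(u-w_a)$. The only Coulomb branch we take from the literature is that of the pure gauge theory (\cite[Theorem 2.12]{BFM}; see also \cite[Theorem 3.1]{BFNquiver} for one vertex):
\[
\M(\GL_k)\cong J_k:=\{(p,\tau):p\in\fc_k,\ \tau\in(\C[u]/p)^\times\},\qquad t^\lambda=\prod_a\tau(w_a)^{\lambda_a}.
\]
Let
\[
K_n=\{(X,v)\in\mathfrak{gl}_n\times\C^n: v\text{ is cyclic for }X\}\cong\GL_n\times\fc_n,
\]
where the isomorphism records the basis $v,Xv,\dots,X^{n-1}v$ and the characteristic polynomial. The group scheme $J_n$ acts by $v\mapsto\tau(X)v$.

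\begin{Proposition}\label{prop:chain}
There is a $J_n$-equivariant isomorphism $\M(\GL_{A_n},\N_{A_n})\cong K_n$ over $\fc_n$.
\end{Proposition}

The statement is known; see \cite[Lemma 3.5]{GW}, and compare \cite{BP} with \cite[Theorem 3.1]{BFNquiver}. Our proof finds the two charts of Teleman's gluing \cite{Tel1} inside $K_n$, using the Gelfand--Zeitlin coordinates studied in \cite{KW}. The closest earlier argument is that of da Silveira Dias \cite{Dias}, who uses two cyclic-vector charts and Hartogs' lemma to compute the relative Langlands dual of a single edge.

\begin{proof}
Let $G=\GL_{A_n}$ and $\N=\N_{A_n}$. For $(X,v)\in K_n$, let $X_k$ be the upper left $k\times k$ corner of $X$, and write
\[
X_{k+1}=\begin{pmatrix}X_k&b_k\\c_k&d_k\end{pmatrix},\qquad b_n=v,\qquad p_k=\det(u-X_k),\qquad p_0=p_{n+1}=1.
\]
The polynomials $p_1,\dots,p_n$ define a map $K_n\to\fc_G$. Let $e_k$ be the last basis vector of $\C^k$. For a row $c$ and a column $b$ of length $k$, put
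\[
\langle c,b\rangle=c\operatorname{adj}(u-X_k)\,b=p_k\sum_{j\geq0}cX_k^jb\,u^{-j-1}.
\]
This is a polynomial of degree less than $k$. As a pairing with values in $\C[u]/p_k$ it is $\C[u]$-bilinear. If one argument is cyclic, the series shows that it is a bijection in the other argument. Expanding determinants gives
\begin{equation}\label{eq:cofactor}
\langle e_k^T,e_k\rangle=p_{k-1},\qquad p_{k+1}=(u-d_k)p_k-\langle c_k,b_k\rangle\quad\text{(the latter for $k<n$)}.
\end{equation}
A vector fails to be cyclic exactly when a left eigenvector kills it. Left eigenvectors $y$ of $X_k$ killing $b_k$ correspond to left eigenvectors $(y,0)$ of $X_{k+1}$. Hence, for $k<n$, the vector $b_k$ is cyclic for $X_k$ if and only if $e_{k+1}$ is cyclic for $X_{k+1}$, and this holds if $p_k$ and $p_{k+1}$ are coprime. The transposed statements hold for $c_k$.

\emph{Two charts.} Let $\Omega\subseteq K_n$ be the open set where all $b_k$ are cyclic. There $b_k=\tau_k(X_k)e_k$ for a unique unit $\tau_k\in\C[u]/p_k$. The coordinates $(p_k,\tau_k)$ identify $\Omega$ with $\prod_kJ_k=\M(G)$. The inverse is built inductively: $p_1$ gives $X_1$; then $X_k$ and $\tau_k$ give $b_k$; and dividing $p_{k+1}$ by $p_k$ gives $d_k$ and $c_k$, by \eqref{eq:cofactor}.

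Let $\Omega'\subseteq K_n$ be the open set where all $c_k$ are cyclic. Define units $\tau'_k$ by $c_k=-e_k^T\tau'_k(X_k)^{-1}$ for $k<n$, and $\tau'_n=\langle e_n^T,v\rangle$. The transposed induction recovers $X$ from these data, and $\tau'_n$ then gives $v$. So $(p_k,\tau'_k)$ identify $\Omega'$ with $\prod_kJ_k$ as well. On $\Omega\cap\Omega'$, bilinearity and \eqref{eq:cofactor} give
\begin{equation}\label{eq:transition}
p_{k+1}\tau'_k\equiv p_{k-1}\tau_k\pmod{p_k}\qquad(1\leq k\leq n).
\end{equation}

\emph{The complement.} For $j<n$, the matrices with $b_j$ not cyclic form a proper closed subset of $\mathfrak{gl}_n$. It is irreducible, being the image of a vector bundle over the space $\mathbb P^{j-1}$ of possible left eigenlines. It contains the lower triangular nilpotent Jordan block, for which all $c_k$ are cyclic. So $K_n\setminus(\Omega\cup\Omega')$ has codimension at least two, and $\C[K_n]=\C[\Omega]\cap\C[\Omega']$.

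\emph{Comparison.} We claim that this intersection is the subring $A(G,\N)$ of $A(G)=\C[\Omega]$. The rings $A(G,\N)$, $\C[\Omega]$ and $\C[\Omega']$ are free over $R_G$, so it suffices to show that $A(G,\N)_\fq=\C[\Omega]_\fq\cap\C[\Omega']_\fq$ for each prime $\fq\subset R$ of height one. If $w_{k,a}$ are the roots of $p_k$, the weights of $\N$ are the differences $w_{k,a}-w_{k+1,b}$.

Over the locus where no weight vanishes, $\Omega$ and $\Omega'$ coincide. So if $\fq$ contains no weight, the claim is \eqref{eq:noweight}. Otherwise $\fq=(\xi)$ contains a single weight $\xi$ and no root. Then $\C[\Omega]_\fq$ has basis $t^\lambda$. By \eqref{eq:transition}, the corresponding basis of $\C[\Omega']_\fq$ is $\pm\prod_\eta\eta^{-\langle\eta,\lambda\rangle}t^\lambda$, where $\eta$ runs over the weights. The intersection therefore has basis $\xi^{\max(0,-\langle\xi,\lambda\rangle)}t^\lambda$, as in \eqref{eq:noroot}.

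Finally, on the dense set $\Omega$ both actions of $J_n$ multiply the coordinate $\tau_n$, so they agree.
\end{proof}

\subsection{Cyclic vectors and $T^*(\GL_n/U_P)$}
Let
\[
K_{\vec m}=K_n\times_{\fc_n}\prod_iK_{m_i}\cong\GL_n\times\prod_iK_{m_i}.
\]
Its points are tuples $(X,v;Y_i,v_i)$ with $\det(u-X)=f_1\cdots f_l$, where $f_i=\det(u-Y_i)$. Let $J_n$ act by $v\mapsto\tau(X)v$ and $v_i\mapsto\tau(Y_i)v_i$. The next lemma is the case $\GL_n$ of Gannon's theorem \cite{Gan}, which extends a result of Ginzburg and Kazhdan \cite{GK}.

\begin{Lemma}\label{lem:flags}
We have $\C[K_{\vec m}]^{J_n}\cong\C[T^*(\GL_n/U_P)]$.
\end{Lemma}

\begin{proof}
The trace form identifies $\mathcal Y=T^*(\GL_n/U_P)$ with $\GL_n\times^{U_P}\mathfrak p$. Its points consist of a matrix $X$, an $X$-stable flag $0=F_0\subset\dots\subset F_l=\C^n$, and isomorphisms $\phi_i\colon F_i/F_{i-1}\to\C^{m_i}$. Let $Y_i$ be the matrix induced by $X$ through $\phi_i$, and $f_i$ its characteristic polynomial.

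Let $\mathcal Y^+\subseteq\mathcal Y\times\C^n$ be the open set where the extra vector $v$ is cyclic for $X$. Such a vector identifies $\C^n$ with $\C[u]/(f_1\cdots f_l)$. By Cayley--Hamilton and a dimension count, $F_i$ must be the ideal generated by $f_{i+1}\cdots f_l$. So $F_i/F_{i-1}\cong\C[u]/f_i$, and giving $\phi_i$ is the same as giving $Y_i$ together with its cyclic vector $v_i=\phi_i((f_{i+1}\cdots f_l)(X)v)$. The resulting morphism $\mathcal Y^+\to K_{\vec m}$ is a bijection of smooth irreducible varieties, hence an isomorphism.

On $\mathcal Y^+$ the group $J_n$ moves only $v$, and it is transitive on the cyclic vectors of $X$. The invariant functions are therefore the functions on the open subset of $\mathcal Y$ where $X$ is regular.

It remains to see that the irregular elements have codimension at least two in $\mathfrak p$. Let $B$ be the upper triangular group. Since $P\times^B\mathfrak b\to\mathfrak p$ is a surjection between varieties of equal dimension, it suffices to treat $\mathfrak b$. There the irregular elements lie in the hyperplanes $x_{aa}=x_{bb}$, $a<b$. Each of these contains a regular element, namely a generic diagonal matrix in it plus the matrix unit $E_{ab}$.
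\end{proof}

\subsection{Proof of Theorem \ref{thm:implosion}}
Let $H=\GL_{Q_{\vec m}}$, and let $\rho\colon H\to L\subseteq\GL_n$ be the projection to the heads of the $A_{m_i}$. The group $G=H\times\GL_n$ is the gauge group of $A_n\sqcup A_{m_1}\sqcup\dots\sqcup A_{m_l}$. The representation $\N$ of this quiver restricts to $\N_{Q_{\vec m}}$ along $\varsigma=(\mathrm{id},\rho)$. Roots of $G$ restrict to differences of distinct coordinates at equal or nonadjacent vertices of $Q_{\vec m}$, while weights restrict to differences of coordinates at adjacent vertices. So $\varsigma$ is transverse.

\emph{The case of $\GL_n$.} By Proposition \ref{prop:chain} and the K\"unneth formula, $\M(G,\N)\times_{\fc_G}\fc_H=K_{\vec m}$. The homomorphism
\[
\M(G)\times_{\fc_G}\fc_H=\M(H)\times_{\fc_n}J_n\to\M(H)
\]
is the identity on the first factor. It sends $\tau\in J_n$ to the element with component $\tau\bmod f_i$ at the $i$th head and $1$ elsewhere, since it pulls $t^\lambda$ back to $t^{\varsigma\circ\lambda}$. As this homomorphism is split surjective, the balanced product is the affine quotient of $K_{\vec m}$ by its kernel. The kernel is a copy of $J_n$, acting by $v\mapsto\tau(X)v$ and $v_i\mapsto\tau(Y_i)^{-1}v_i$.

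To remove the inverses, apply to each $K_{m_i}$ the involution $(Y_i,v_i)\mapsto(Y_i^T,c^T)$, where $c$ is the unique row with $c\operatorname{adj}(u-Y_i)v_i=1$. It preserves $f_i$, and by bilinearity it inverts the action. Theorem \ref{thm:main} and Lemma \ref{lem:flags} now give
\begin{equation}\label{eq:gl}
A(H,\N)\cong\C[T^*(\GL_n/U_P)].
\end{equation}

\emph{The case of $\SL_n$.} Let $\bar H=H/\Gm$. Let $\theta\in R_H$ be the sum of the traces at the heads of the $A_{m_i}$. Then $R_H=R_{\bar H}[\theta]$, and \eqref{eq:gl} sends $\theta$ to $\operatorname{tr}X$. Writing $\GL_n=\operatorname{diag}(\Gm,1,\dots,1)\cdot\SL_n$ and splitting off the scalars from $\mathfrak p$, we obtain
\[
A(H,\N)\cong\C[T^*(\SL_n/U_P)][{\det}^{\pm1},\theta].
\]

The powers of the central loop $z\cdot\mathrm{id}$ permute the components of $\cR_H$ freely, with quotient $\cR_{\bar H}$. On homology this loop acts as multiplication by a unit $\zeta\neq1$, the class of the fiber over it. So pushforward $A(H,\N)\to A(\bar H,\N)[\theta]$ is surjective with kernel $(\zeta-1)$. It is a ring map, being the composite of $\Phi$ (Lemma \ref{lem:ring}) with the counit of $A(H)$.

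Every unit on $\GL_n\times\mathfrak p$ has the form $\kappa\det^k$ with $\kappa\in\C^\times$, so $\zeta$ has this form. The quotient by $\zeta-1$ is the domain $A(\bar H,\N)[\theta]$, which forces $k=\pm1$. Therefore
\[
A(\bar H,\N)\cong A(H,\N)/(\zeta-1,\theta)\cong\C[T^*(\SL_n/U_P)],
\]
as required. \qed

\begin{thebibliography}{99}

\bibitem{BFM} R.~Bezrukavnikov, M.~Finkelberg and I.~Mirkovi\'c, \emph{Equivariant homology and $K$-theory of affine Grassmannians and Toda lattices}, Compos. Math. 141 (2005).

\bibitem{BP} R.~Bielawski and V.~Pidstrygach, \emph{Gelfand--Zeitlin actions and rational maps}, Math. Z. 260 (2008).

\bibitem{BDGHZ} A.~Bourget, A.~Dancer, J.~F.~Grimminger, A.~Hanany and Z.~Zhong, \emph{Partial implosions and quivers}, arXiv:2112.10825.

\bibitem{BFN} A.~Braverman, M.~Finkelberg and H.~Nakajima, \emph{Towards a mathematical definition of Coulomb branches of 3-dimensional $\mathcal N=4$ gauge theories, II}, Adv. Theor. Math. Phys. 22 (2018).

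\bibitem{BFNquiver} A.~Braverman, M.~Finkelberg and H.~Nakajima, \emph{Coulomb branches of 3d $\mathcal N=4$ quiver gauge theories and slices in the affine Grassmannian}, Adv. Theor. Math. Phys. 23 (2019).

\bibitem{BFNring} A.~Braverman, M.~Finkelberg and H.~Nakajima, \emph{Ring objects in the equivariant derived Satake category arising from Coulomb branches}, Adv. Theor. Math. Phys. 23 (2019).

\bibitem{Dias} B.~da Silveira Dias, \emph{Rankin--Selberg duality via gluing}, arXiv:2607.22965.

\bibitem{Gan} T.~Gannon, \emph{The cotangent bundle of $G/U_P$ and Kostant--Whittaker descent}, arXiv:2407.16844.

\bibitem{GW} T.~Gannon and B.~Webster, \emph{Functoriality of Coulomb branches}, arXiv:2501.09962.

\bibitem{GWi} T.~Gannon and H.~Williams, \emph{Differential operators on the base affine space of $SL_n$ and quantized Coulomb branches}, arXiv:2312.10278.

\bibitem{Gin} V.~Ginzburg, \emph{Pointwise purity, derived Satake, and symplectic duality}, arXiv:2508.15958.

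\bibitem{GK} V.~Ginzburg and D.~Kazhdan, \emph{Differential operators on $G/U$ and the Gelfand--Graev action}, Adv. Math. 403 (2022).

\bibitem{GKM} M.~Goresky, R.~Kottwitz and R.~MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. 131 (1998).

\bibitem{KW} B.~Kostant and N.~Wallach, \emph{Gelfand--Zeitlin theory from the perspective of classical mechanics. I}, arXiv:math/0408342.

\bibitem{Mac} M.~Macerato, \emph{Levi-equivariant restriction of spherical perverse sheaves}, arXiv:2309.07279.

\bibitem{Tel1} C.~Teleman, \emph{The r\^ole of Coulomb branches in 2D gauge theory}, J. Eur. Math. Soc. 23 (2021).

\bibitem{Tel2} C.~Teleman, \emph{Coulomb branches for quaternionic representations}, preprint (2022).

\bibitem{Web} B.~Webster, \emph{On the geometry of Coulomb branches}, arXiv:2607.15177.

\end{thebibliography}
\end{document}
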